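# A short proof of the monadic zero–one 3-law for sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Zhukovskii determined all α for which G(n, n^{−α}) obeys the zero–one law for monadic second order sentences of quantifier depth 3. They also showed that at depth 4 the law fails for infinitely many α. We give short proofs of both theorems from textbook facts. The first order 3-law follows from the same argument.

## 1. Introduction

Throughout, $G=G(n,p)$ with $p=n^{-\alpha}$ and $\alpha>0$ fixed. First order (FO) sentences quantify over vertices and use equality and adjacency. Monadic second order (MSO) sentences may also quantify over sets of vertices and use membership. The *$k$-law* holds if every sentence of quantifier depth at most $k$ is either asymptotically almost surely (a.a.s.) true or a.a.s. false in $G$.

**Theorem 1** (Kupavskii and Zhukovskii [4, Theorems 4 and 5]). *The MSO 3-law fails if and only if*
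$$\alpha\in\left\{\tfrac45,\tfrac56,1,\tfrac98,\tfrac76,\tfrac65,\tfrac54,\tfrac43,\tfrac32,2\right\}.$$
*The FO 3-law fails for exactly the same values, except $\frac45,\frac56,\frac98$.*

**Theorem 2.** *There is an MSO sentence of depth 4 whose probability is bounded away from 0 and 1, for large $n$, whenever $\alpha=1/k$ with $k\ge2$ an integer.*

Theorem 2 implies [4, Theorem 3], which says that some sentence of depth 4 violates the zero–one law for infinitely many $\alpha$.

**Previous work.** For unbounded depth, the FO case was settled by Shelah and Spencer [8]. For MSO see Tyszkiewicz [10] and Ostrovsky and Zhukovskii [6]. The FO 3-law for $\alpha<1$ is due to Zhukovskii [12], and the FO case $\alpha=1+1/\ell$ is also treated in [7]. The FO 4-law fails for only finitely many $\alpha$ [11].

The only proof of the MSO part of Theorem 1 that I know is the one in [4]. For $\alpha<1$ it verifies two tables with 34 rows in total, using fifteen lemmas on random graphs. It relies on the zero–one laws of [6] and [12], the extension theorems of [9] and [13], the asymptotics of the independence number, and martingale concentration. The depth 4 result in [4] is a translation of an FO sentence analysed in [14].

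**What is new.** The contribution is the proofs, which use none of the results just listed.

* One recolouring construction handles sixteen candidate types of sets at once. The remaining table has five rows.
* The hardest estimate of [4], a threshold at $\alpha=1/3$, reduces to $ye^{-y}\le1$ on one side and to convexity on the other. No ranges are split, and the critical value needs no separate treatment.
* The martingale argument, the maximal extension theorem and the analysis at $\alpha=2/3$ are each replaced by a few lines.
* One deterministic lemma covers all $1<\alpha<2$ for both logics.
* Theorem 2 uses a new sentence, whose analysis is just a count of cliques.

I keep from [4] the reduction to types of vertices, the auxiliary thresholds $\frac13,\frac12,\frac23$, the critical graphs, the idea of modelling types by small trees, and several witness sets. Similar witness sets appear in [15]. Bounding second moment terms by the two extreme overlaps is a classical device.

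**Tools.** We use the Markov and Chernoff inequalities, the inequality $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, and the fact that $G$ is a.a.s. connected for $\alpha<1$ [1]. We use Ehrenfeucht's theorem [2, 5]: if Duplicator wins the $k$-round FO or MSO game on two graphs, then they satisfy the same sentences of that logic of depth at most $k$. Finally, we use the small subgraph theorem of Erdős–Rényi and Bollobás [3, Chapter 3].

**(S)** *Let $H$ be a fixed connected graph with $v_H$ vertices and $e_H\ge1$ edges, no subgraph of which has a larger ratio of edges to vertices. Let $Z_H$ count its copies in $G$, so that $\mathbb EZ_H\sim n^{v_H-\alpha e_H}/|\mathrm{Aut}\,H|$.*

* *If $\alpha>v_H/e_H$, then a.a.s. $Z_H=0$.*
* *If $\alpha<v_H/e_H$, then $Z_H/\mathbb EZ_H\to1$ in probability.*
* *If $\alpha=v_H/e_H$ and all proper subgraphs have a smaller ratio, then $\mathbb P(Z_H>0)$ has a limit in $(0,1)$.*

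The expected number of non-induced copies is $O(p)\,\mathbb EZ_H$. The expected number of copies that are not components is $O(np)\,\mathbb EZ_H$. So (S) also holds for induced copies and, when $\alpha>1$, for components.

We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. A *non-neighbour* of $v$ is a vertex outside $N[v]$. A set is *dominating* if every vertex outside it has a neighbour in it.

## 2. Profiles

In a vertex-coloured graph, the *type* of a vertex consists of its colour, the set of colours of its neighbours, and the set of colours of its non-neighbours. The *profile* of the colouring is the set of types that occur.

A set $X$ defines a colouring in which $X$ is red and the rest is blue. A vertex $v$ defines a colouring with three classes: $\{v\}$, $N(v)$ and the rest. The resulting profiles are the *set profiles* and the *vertex profiles* of the graph. Note that "some vertex has profile $\Pi$" is an FO sentence of depth 3.

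**Lemma 3.** *Graphs with the same vertex profiles satisfy the same FO sentences of depth at most 3. If they also have the same set profiles, they satisfy the same MSO sentences of depth at most 3.*

*Proof.* Duplicator answers the first move by a vertex or set with the same profile. This colours both graphs.

If the second move is a vertex, she answers with a vertex of the same type. Suppose it is a set. The profile tells whether each colour class has 0, 1 or at least 2 elements. So she can choose a set that meets the same colour classes as Spoiler's set, and whose complement meets the same classes as the complement of his.

In both cases she can match any vertex in round three. A set in round three is answered by copying its intersection with the chosen vertices. ∎

To prove a 3-law, it therefore suffices to show that the list of profiles of $G$ is a.a.s. equal to a list depending only on $\alpha$.

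## 3. Estimates for α < 1

Let $\alpha<1$, and put $q=1-p$, $d=np$ and $k_0=\lfloor\frac{1-\alpha}2\,p^{-1}\ln n\rfloor$. Note that $1/p=o(k_0)$.

**Lemma 4.** *A.a.s. the following hold.*

(a) *$G$ is connected. Every vertex has $(1+o(1))d$ neighbours, of which $(\frac13+o(1))d$ lie in $U=\{1,\dots,\lfloor n/3\rfloor\}$. Any two vertices have $O(np^2+\ln n)=o(d)$ common neighbours.*

(b) *Cliques have $O(1)$ vertices, independent sets have at most $n/3$, and dominating sets have at least $k_0$.*

(c) *If $\alpha<1/2$, then $N(u)\cap N(v)\not\subseteq N[w]$ for all distinct $u,v,w$. If $\alpha<1/3$, any three vertices have a common neighbour.*

(d) *If $\alpha\ge1/2$, every graph $G[N(v)]$ has an isolated vertex.*

(e) *$G$ has a triangle. It has a vertex lying in no triangle if and only if $\alpha\ge2/3$.*

(f) *There is a maximal independent set $I$ such that every vertex outside $I$ has a neighbour outside $I$ and at least two non-neighbours in $I$.*

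*Proof.* (a) The counts follow from Chernoff's inequality and a union bound.

(b) We have $n^tp^{\binom t2}\to0$ for fixed $t>1+2/\alpha$, and $2^nq^{\Omega(n^2)}\to0$. The expected number of dominating $k_0$-sets is at most
$$n^{k_0}\exp\big(-(n-k_0)q^{k_0}\big)=\exp\big(n^{\alpha+o(1)}-n^{(1+\alpha)/2+o(1)}\big)\to0.$$

(c) The failure probabilities are at most $n^3(1-p^2q)^{n-3}$ and $n^3(1-p^3)^{n-3}$.

(d) Condition on $N(v)$, of size between $d/2$ and $2d\le2/p$. Repeat the following trial. Take an unmarked vertex $u\in N(v)$, reveal its unrevealed pairs within $N(v)$ until an edge appears, and mark both ends of that edge.

An unmarked vertex lies on no revealed edge of $G[N(v)]$. So if no edge appears, $u$ is isolated there. This has conditional probability at least $q^{2/p}\ge e^{-3}$, and at least $d/4$ trials are available. Hence $v$ fails with probability at most $(1-e^{-3})^{d/4}=o(1/n)$.

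(e) By (S), there are $(1+o(1))d^3/6$ triangles. If $\alpha\ge2/3$, then $d^3\le n$, so they cover at most $(\frac12+o(1))n$ vertices. If $\alpha<2/3$, a neighbourhood of size at least $d/2$ is independent with probability at most $\exp(-\Omega(pd^2))=o(1/n)$, since $pd^2=n^{2-3\alpha}$.

(f) Let $I$ be the independent set built greedily in the order $1,\dots,n$, and let $I_u$ be the one built in $G-u$. If $u\notin I$, then $I=I_u$. By (b), we need only consider $k_0\le|I_u|\le n/3$. The set $I_u$ does not depend on the edges at $u$. So $u$ violates the two requirements with respect to $I_u$ with probability at most $q^{n/2}+np^{k_0-1}=o(1/n)$. ∎

**Lemma 5.** *If $\alpha<1/3$, then a.a.s. some neighbourhood $N(v)$ contains an independent dominating set of $G$. If $1/3\le\alpha<1$, then a.a.s. none does.*

*Proof.* Let $\alpha\ge1/3$. By Lemma 4(b), only sizes $k_0\le k\le n/3$ matter. Put $y=nq^k/k$. The expected number of pairs consisting of $v$ and such a $k$-set is at most
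$$n\binom nkp^kq^{\binom k2}(1-q^k)^{n/2}\le n\left(\frac{e^2n^2p^2}{k^2}\,q^{k-1}e^{-y}\right)^{k/2}=n\left(\frac{e^2np^2}{qk}\;ye^{-y}\right)^{k/2}.$$
Since $ye^{-y}\le1$ and $np^2\le1/p=o(k_0)$, this is at most $n2^{-k}$. The sum over $k\ge k_0$ tends to 0.

Let $\alpha<1/3$. Then we can fix $\beta$ with
$$1-\alpha<\beta<2-4\alpha.$$
In particular $\beta>2/3$. Put $k=\lceil\beta p^{-1}\ln n\rceil$, so that $k=n^{\alpha+o(1)}$ and $q^k=n^{-\beta+o(1)}$. Fix $v$ and condition on $N(v)$, of size $m=(1+o(1))d$. Let $Z$ count the $k$-subsets of $N(v)$ that are independent and dominate $G-v$. Each $k$-subset is counted with probability $\pi=q^{\binom k2}(1-q^k)^{n-1-k}$.

Consider two $k$-subsets with $j$ common elements. At least $n-1-2k$ vertices of $G-v$ lie outside both. Each of these has neighbours in both sets with probability
$$1-2q^k+q^{2k-j}\le(1-q^k)^2(1+2q^{2k-j}).$$
Since $kq^k\to0$, the probability that both sets are counted is at most
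$$(1+o(1))\,\pi^2q^{-j^2/2}\exp(2nq^{2k-j}),$$
uniformly in $j$. For $j=0$ this is $(1+o(1))\pi^2$. For $j\ge1$, the proportion of pairs with overlap $j$ is at most $\binom kj(k/m)^j\le(ek^2/(jm))^j$. Hence
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le(1+o(1))\Big(1+\sum_{j=1}^k\big(a_je^{b_j}\big)^j\Big),\qquad a_j=\frac{ek^2q^{-j/2}}{mj},\quad b_j=\frac{2nq^{2k-j}}j.$$
Both $\ln a_j$ and $\ln b_j$ are convex in $j$, so their maxima are at $j=1$ or $j=k$. There,
$$a_1=n^{3\alpha-1+o(1)},\quad a_k=n^{2\alpha-1+\beta/2+o(1)},\quad b_1=n^{1-2\beta+o(1)},\quad b_k=n^{1-\alpha-\beta+o(1)}.$$
All four exponents are negative. So the sum tends to 0, and $\mathbb P(Z>0)\to1$. ∎

## 4. The laws for α < 1

Let $n$ be large. Assume the conclusions of Lemmas 4 and 5, and of (S) for the four cones defined below. We show that the profiles of $G$ depend only on $\alpha$. For set profiles we assume $\alpha\ne\frac45,\frac56$.

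Letters (a)–(f) refer to Lemma 4. When $\alpha\ge1/2$ we have $d\le1/p$, so (b) gives:

$(*)$ *If $\alpha\ge1/2$, no set of $O(d)$ vertices is dominating.*

### Vertex profiles

Fix $v$. By (a), every $u\ne v$ has a non-neighbour in $N(v)$, and has both a neighbour and a non-neighbour outside $N[v]$. So its type is given by two bits: whether $u$ is adjacent to $v$, and whether $u$ and $v$ have a common neighbour.

If $\alpha<1/2$, a common neighbour always exists by (c), so there is just one profile. Let $\alpha\ge1/2$. Non-neighbours of both kinds exist, by (a) and by $(*)$ applied to $N[v]$. A neighbour with no common neighbour exists by (d). The fourth combination occurs exactly when $v$ lies in a triangle. So (e) determines the list of vertex profiles.

### Set profiles

Exchanging the colours, it suffices to treat $|X|\le n/2$. Then every vertex has a blue non-neighbour. Call a vertex $u$

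* *blind* if $N(u)\cap X=\varnothing$;
* *enclosed* if $N(u)\subseteq X$;
* an *apex* if $X\subseteq N[u]$;
* *plain* if it is none of these.

The type of $u$ is given by its colour and these attributes. No vertex is both blind and enclosed. A blue blind vertex exists exactly when $X$ is not dominating.

If there is no apex, then both colours are used, and every colour class that spans an edge contains a plain vertex. Indeed, by connectivity, a monochromatic component with at least two vertices contains a vertex with neighbours of both colours. By (b), the blue class always spans an edge.

**Case 1: there is no apex and $X$ is not independent.** Both plain types occur. So the profile is determined by the set $K$ of those types in $\{\text{red, blue}\}\times\{\text{blind, enclosed}\}$ that occur. If $\alpha<1/2$, blind and enclosed vertices cannot coexist, since any two vertices have a common neighbour. We show that this is the only restriction on $K$.

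Choose distinct, pairwise non-adjacent vertices $w_\kappa$ for $\kappa\in K$. If $\alpha\ge1/2$, choose them also with disjoint neighbourhoods, one at a time, using $(*)$. Start from $X=U$. Give $w_\kappa$ the colour of $\kappa$, and make $N(w_\kappa)$ blue if $\kappa$ is blind and red if $\kappa$ is enclosed. These instructions do not conflict.

Now $|X|=n/3+o(n)$. By (a), every other vertex has had only $o(d)$ neighbours recoloured, so it is plain. Thus $K$ is realised.

**Case 2: there is no apex and $X$ is independent.** All red vertices are blind. The profile is determined by whether $X$ is dominating and whether some blue vertex is enclosed.

By (f), the sets $I$ and $I\setminus\{x\}$, for $x\in I$, realise the two profiles with no enclosed vertex.

An enclosed vertex lies in no triangle, so it requires $\alpha\ge2/3$. For such $\alpha$, extend an independent neighbourhood $N(v)$ to a maximal independent set $J$. By (b), $|J|/d\to\infty$. So $J$ and $J\setminus\{x\}$, for $x\in J\setminus N(v)$, have no apex, and they realise the other two profiles.

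**Case 3: there is an apex $v$.** The colourings defined by $\varnothing$, $\{v\}$, $N(v)$ and $N[v]$ arise by merging colours in the colouring defined by $v$. The profiles of all sets of these forms are therefore determined by the vertex profiles. We may thus assume that $|X|\ge2$ and $N(v)\not\subseteq X$. This has three consequences.

* No vertex is enclosed, since $N(u)\subseteq X\subseteq N[v]$ forces $u=v$ by (a).
* No apex is blind.
* There is a plain blue vertex. Take $x\in X\setminus\{v\}$ and $y\in X\setminus\{x\}$, and choose a neighbour of $x$ outside $N[v]\cup N[y]$.

So the profile is determined by whether $X$ is dominating, whether there is a blue apex, and the set of red types, which we call the *shape*. A red apex and a red blind vertex cannot coexist. Hence there are five shapes, named after their smallest instances $G[X]$:
$$K_2:\{\text{apex}\},\quad P_3:\{\text{apex, plain}\},\quad 2K_2:\{\text{plain}\},\quad K_2+K_1:\{\text{plain, blind}\},\quad 2K_1:\{\text{blind}\}.$$

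Shape $K_2$ means that $X$ is a clique, so $X$ is not dominating by (b). It occurs with a blue apex (an edge of a triangle) and without one (a maximal clique).

The table lists all other possibilities, with a witness $X$ and the exact condition on $\alpha$, if there is one. Here $w$ is a neighbour of $v$, and $u$ is at distance 2 from $v$. "Cone" means that $X$ induces the graph naming the shape and $v\notin X$ is adjacent to all of $X$.

| Shape | Blue apex | Not dominating | Dominating |
|---|---|---|---|
| $P_3$ | no | $N[v]\setminus N(u)$ | $N[v]\setminus\{w\}$, for $\alpha<\frac12$ |
| $2K_2$ | yes | cone, for $\alpha<\frac56$ | $N(v)\setminus\{w\}$, for $\alpha<\frac12$ |
| $K_2+K_1$ | yes | cone | $N(v)\setminus N(w)$, for $\alpha<\frac12$ |
| $P_3$ | yes | cone, for $\alpha<\frac45$ | $N(v)\cap N[w]$, for $\alpha<\frac13$ |
| $2K_1$ | yes | cone | Lemma 5, for $\alpha<\frac13$ |

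*The witnesses work.* In the order listed, the four cones $H=G[X\cup\{v\}]$ have $v_H/e_H=\frac56,1,\frac45,\frac32$. They exist by (S), and bounded sets are not dominating.

The four set differences contain all but $o(d)$ vertices of $N(v)$, so $v$ is their only apex by (a). For $N[v]\setminus N(u)$, the vertex $u$ is blue and blind. The other three contain $N(v)\setminus N[w]$, so by (c) no vertex other than $w$ is blind. The vertex $w$ is blind only for $N(v)\setminus N(w)$, where it is red.

Finally, $N(v)\cap N[w]$ has the red apex $w$ and the blue apex $v$. It is dominating by (c), and hence is not a clique.

*The conditions are necessary.* A graph of shape $P_3$ contains $P_3$. A graph of shape $2K_2$ contains two disjoint edges, since otherwise it would be a star or a triangle. So a blue apex gives a copy of the corresponding cone, and (S) gives the bounds $\frac45$ and $\frac56$.

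The bound $\frac12$ follows from $(*)$. A set with two apexes has $O(np^2+\ln n)$ vertices by (a). For $\alpha\ge1/3$ this is $O(1/p)$, so the set is not dominating. The last row is Lemma 5.

This proves both laws for $\alpha<1$.

## 5. The laws for α > 1

Call a forest *$s$-rich* if every tree with at most $s$ vertices is isomorphic to at least 16 of its components. Let $T_9$ be the nine-vertex tree obtained from $P_3$ by attaching a path of two edges to each vertex.

**Lemma 6.** *Let $\Pi$ be a vertex profile or set profile of a 2-rich forest $F$. There is $s\in\{2,3,4,5,6,7,9\}$, at most the order of the largest component of $F$, such that $\Pi$ is a profile of every $s$-rich forest. For a vertex profile, $s\le7$.*

*Proof.* In each case we find small trees that reproduce $\Pi$. We take $s$ to be the maximum of 2 and their orders.

**Vertex profiles.** Let $L(v)\subseteq\{1,2,3\}$ be the set of distances from $v$ to the leaves other than $v$ in its component, with distances above 3 replaced by 3. It records exactly whether there is a leaf, and whether there is a non-leaf, at each distance $i\in\{1,2\}$.

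Given $\min(\deg v,2)$, the type of a vertex at distance $i\in\{1,2\}$ records exactly $i$ and whether the vertex is a leaf. The remaining vertices other than $v$ give two types, isolated and non-isolated, and both occur in any 2-rich forest. So in 2-rich forests the profile of $v$ is equivalent to the pair $(\min(\deg v,2),L(v))$.

The smallest rooted tree with this pair has at most $1+1+2+3=7$ vertices. If $\deg v\le1$, keep for each $i\in L(v)$ the first $i$ edges of a path witnessing it. If $\deg v\ge2$, attach to a root one path of each length in $L(v)$, doubling the path if $|L(v)|=1$.

**Set profiles in which every vertex has non-neighbours of both colours.** Here a type amounts to its *local* part: the colour of the vertex and the set of colours of its neighbours. For each $\tau\in\Pi$ we find a path in $F$ with at most six vertices which, taken on its own, exhibits $\tau$ and only local types from $\Pi$.

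Call a step $x\to y$ along an edge *final* if $\Pi$ contains the local type that $y$ would have if $x$ were its only neighbour. After a non-final step, $y$ has neighbours of both colours, so we can step on to a vertex coloured differently from $x$. Writing r and b for the colours, successive steps then follow the cycle
$$\mathrm{rr}\to\mathrm{rb}\to\mathrm{bb}\to\mathrm{br}\to\mathrm{rr}.$$
A two-vertex component of $F$ shows that rr is final, or bb is final, or both rb and br are final.

Take a vertex of type $\tau$, say a red one. For each colour among its neighbours, step to a neighbour of that colour and walk on until a final step has been made. A single walk has at most four steps. Two walks begin with rr and rb, and in the three cases above they have at most $1+4$, $3+2$ or $2+1$ steps. The starting vertex and its walks form the required path.

In an $s$-rich forest, colour two components like each of these at most eight paths. Colour the other isolated vertices like an isolated vertex of $F$. Colour each other tree through a homomorphism onto a two-vertex component of $F$. Exactly the local types of $\Pi$ occur. Each colour appears in two components, so the profile is $\Pi$.

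**The other set profiles.** By symmetry, $X\subseteq N[v]$ for some $v$, which we choose red if possible. If $X=\varnothing$, take $s=2$. Otherwise $X\cup\{v\}$ induces a star, and all other components are blue. Those components already supply both types of blue vertices with no red neighbour.

A blue vertex other than $v$ that has a red neighbour has exactly one. Its type depends only on $\min(|X|,2)$ and on whether it is a leaf. Say that it starts a *leg* at that red neighbour, of length 1 if it is a leaf and of length 2 otherwise. Let $L\subseteq\{1,2\}$ be the set of leg lengths.

We now list data that determine $\Pi$, and bound the order of the smallest coloured tree with those data. Using that tree as one component, and colouring all other components blue, reproduces $\Pi$.

*If $v$ is blue*, then $|X|\ge2$ and all red vertices have the same type. The data are $L$ and whether $v$ has a blue neighbour. It suffices to use $v$, two red vertices, at most one blue neighbour of $v$, and one leg of each length in $L$. This makes at most 7 vertices.

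*If $v$ is red*, the data are $\min(|X|,3)$, the set $L$, whether $v$ has a leg, and whether none, some but not all, or all of the other red vertices have legs. Use a red star on $\min(|X|,3)$ vertices.

* If at most two of its vertices need legs, at most two legs suffice. This makes at most 7 vertices.
* If all three need legs and $1\in L$, use lengths $1,1,\max L$. Again this makes at most 7.
* If all three need legs and $L=\{2\}$, the smallest tree is $T_9$. ∎

Let $1<\alpha<2$, and put $r=\alpha/(\alpha-1)>2$. The expected number of cycles in $G$ is at most $\sum_{t\ge3}(np)^t\to0$, and a.a.s. most vertices are isolated. By (S), a.a.s. $G$ is a forest that has no component of order greater than $r$ and is $s$-rich for every integer $s<r$.

If $r\notin\{3,4,5,6,7,9\}$, the number $s\le r$ supplied by Lemma 6 satisfies $s<r$. So all such forests have the same profiles, and the MSO 3-law holds. For vertex profiles, and hence for the FO 3-law, $r=9$ is allowed too. The values $r=3,4,5,6,7,9$ correspond to $\alpha=\frac32,\frac43,\frac54,\frac65,\frac76,\frac98$.

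If $\alpha>2$, then $G$ is a.a.s. edgeless, and all edgeless graphs with at least four vertices have the same profiles.

## 6. The exceptional values

For each exceptional $\alpha$ we give a graph $H$ to which the third part of (S) applies, and a sentence of depth at most 3. A.a.s. every copy of $H$ is induced, and is a component if $\alpha>1$. Such a copy will make the sentence true, and a.a.s. the sentence will force a copy of $H$. Its probability therefore has a limit in $(0,1)$.

* **$\alpha=2$ and $\alpha=1$.** Use "there is an edge" and "there is a triangle".

* **$\alpha=1+1/\ell$ with $2\le\ell\le6$.** Let $H$ be the path with $\ell$ edges, and write $\ell=a+b$ with $1\le a\le b\le3$. Use "some $v$ has $\deg v\ge2$ and $L(v)=\{a,b\}$". On 2-rich forests this says that a certain vertex profile occurs, so it is FO of depth 3. Such a $v$ starts a path of length $b$ and, through another edge, a path of length $a$.

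The remaining three sentences have the form $\exists X\,\psi(X)$ with $\psi$ of depth 2. Let $\sigma(X)$ say "$X$ is not a clique, but some vertex of $X$ is adjacent to all the others".

* **$\alpha=\frac45$.** Let $H$ be the cone over $P_3$. Let $\psi$ say that $\sigma(X)$ holds and some vertex outside $X$ is adjacent to all of $X$.

* **$\alpha=\frac56$.** Let $H$ be the cone over $2K_2$. Let $\psi$ say that $X\ne\varnothing$, every vertex of $X$ has a neighbour and a non-neighbour in $X$, and some vertex outside $X$ is adjacent to all of $X$. As in Section 4, $X$ then spans two disjoint edges.

* **$\alpha=\frac98$.** Let $H=T_9$. Let $\psi$ say that $\sigma(X)$ holds, every vertex of $X$ has a neighbour outside $X$, and every vertex outside $X$ with a neighbour in $X$ also has a neighbour outside $X$. In a forest, $X$ is then a star on at least three vertices, each with a leg of length 2, and these legs are disjoint.

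This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $\varphi$ be the following sentence of depth 4.

> There are sets $X,Y$ such that $X\cup Y$ is a clique, $X\cap Y\ne\varnothing$, and every vertex outside $X\cup Y$ has a non-neighbour in $X\setminus Y$ and a non-neighbour in $Y\setminus X$.

Let $\alpha=1/k$ and $t=2k+1$, and let $Z$ count the cliques on $t$ vertices. Since $p^k=1/n$ and $\binom t2=tk$, we have $\mathbb EZ\to1/t!$.

*Upper bound.* We have $np^{k-1}=n^{1/k}$. So, by Chernoff's inequality, a.a.s. every set of at most $k-1$ vertices has more than $2k$ common neighbours. Suppose that $X,Y$ witness $\varphi$ and $|X\cup Y|\le2k$. Then one of $X\setminus Y$ and $Y\setminus X$ has at most $k-1$ vertices. It has a common neighbour outside $X\cup Y$, which is a contradiction. Hence
$$\mathbb P(\varphi)\le\mathbb P(Z>0)+o(1)\le1/t!+o(1).$$

*Lower bound.* Let $W\le Z$ count the $t$-cliques in which neither the first $k$ vertices nor the last $k$ vertices have a common neighbour outside the clique. Such a clique witnesses $\varphi$, with $X$ its first $k+1$ vertices and $Y$ its last $k+1$. We have
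$$\mathbb EW=(1-1/n)^{2(n-t)}\,\mathbb EZ\to e^{-2}/t!.$$
Summing over the overlap $j$ of two $t$-sets gives
$$\mathbb EW^2\le\mathbb EZ^2\le\sum_{j=0}^tn^{2t-j}p^{2\binom t2-\binom j2}=\sum_{j=0}^tn^{-j(t-j)/(2k)}\le t+1.$$
So $\mathbb P(\varphi)\ge(\mathbb EW)^2/\mathbb EW^2$ is bounded away from 0. ∎
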